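\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Black Holes in Einstein-Weyl Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{LPPS1}, L\"u, Perkins, Pope and Stelle found numerically a family of static, spherically symmetric, asymptotically flat black holes of Einstein-Weyl gravity which are not Ricci flat, and asked for an analytical proof of their existence. We prove that such a black hole exists for every horizon radius other than the one at which the family meets the Schwarzschild family.

We also estimate the mass. Zero and every negative mass occur, while every static spherically symmetric black hole with mass above an explicit threshold is Schwarzschild.\\

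\noindent{\sc Key Words.} Bach Tensor, Black Hole, Quadratic Gravity, Shooting Method.
\end{abstract}

\maketitle

\section{Introduction}

The gravitational action
\[
\mathcal{I}[g]:=\int\left(R-\alpha|C|^2+\beta R^2\right)dv_g
\]
has been studied intensively since Stelle (\cite{S}) showed in 1977 that it defines a renormalizable theory. Here $R$ and $C$ are the scalar curvature and the Weyl tensor of a four dimensional Lorentzian metric $g$, and $\alpha>0$, $\beta\geq0$ are constants. The case $\beta=0$ is called \emph{Einstein-Weyl gravity}. Its field equation is the fourth order system
\[
{\rm Ric}=4\alpha B\,,
\]
where $B$ is the Bach tensor. The static asymptotically flat black holes of $\mathcal{I}$ do not depend on $\beta$ (\cite{N,LPPS1}, see Remark \ref{beta}), so we take $\beta=0$. We choose the unit of length so that $2\alpha=1$.

Every solution of the second order equation ${\rm Ric}=0$ solves the field equation, so the Schwarzschild metrics are black holes of the theory. In 2015, L\"u, Perkins, Pope and Stelle (\cite{LPPS1}) discovered a second spherically symmetric family by numerical integration. It crosses the first one at the horizon radius $r_h\approx0.876$, and its mass becomes negative for $r_h$ beyond about $1.143$. They posed two problems: to prove analytically that these solutions exist, and to prove no-hair theorems excluding them outside the range of parameters where they were found.

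The crossing was explained in \cite{LPPS2} by a linear analysis involving the negative mode of Gross, Perry and Yaffe (\cite{GPY}). The family was continued numerically to small radii, where the mass appears to approach $0.62$ (\cite{LPPS2,BS}), and was approximated by continued fractions in \cite{KKZ}. Podolsk\'y, \v{S}varc, Pravda and Pravdov\'a (\cite{PSPP1,PSPP2}) reduced the field equation to a simple autonomous system and solved it by power series at the horizon. These series do not decide asymptotic flatness, which requires the absence of an exponentially growing mode. The only existence proof that we know is the recent one of Goldstein and Jejjala (\cite{GJ}). It is computer assisted and covers $r_h=1$ and the radii sufficiently close to it.

In this paper we solve the existence problem for the whole range of radii, without numerical computation. We show that there is a critical radius $r_*$ such that \emph{for every $r_h\neq r_*$ there is an asymptotically flat non-Schwarzschild black hole with horizon radius $r_h$}. All radii are attained on one connected branch, which meets the Schwarzschild family only at $r_*$ (Theorem \ref{existence}).

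Concerning the second problem, we prove that \emph{every static spherically symmetric black hole with mass $M\geq\sqrt{2\alpha}$ is Schwarzschild} (Theorem \ref{nohair}). In the opposite direction, every non-Schwarzschild black hole with $r_h\geq3$ has negative mass, and the branch contains black holes of every mass $M<r_*/2$, including a massless one (Corollary \ref{masses}). We do not prove that the non-Schwarzschild black hole with a given radius is unique.

The proof uses topological shooting, a classical method (see, for instance, \cite{BLP}) which was applied to Einstein-Yang-Mills black holes in \cite{SWY,BFM}. Here the difficulty is that shooting may simply return the Schwarzschild solution. We write the equations for the Ricci tensor as a linear homogeneous system, with coefficients depending on the metric, and divide by the value of this tensor at the horizon. This factors out the Schwarzschild family. Asymptotic flatness then turns out to be equivalent to the positivity of three functions. The mass is controlled by two monotone quantities which are conserved when the metric is Ricci flat.

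\section{Reduced Field Equations}

Every static spherically symmetric metric can be written as
\begin{equation}\label{metric}
g=r^2\left(-F\,dt^2+F^{-1}d\rho^2+g_{{\bf S}^2}\right),
\end{equation}
where $r$ and $F$ are positive functions of $\rho$. Primes denote derivatives with respect to $\rho$. We say that $g$ has a \emph{horizon} of radius $r_h>0$ if $r$ and $F$ are smooth up to $\rho=0$, with $r(0)=r_h$ and $F(0)=0<F'(0)$. Replacing $t$ by $t+\int F^{-1}d\rho$ then makes $g$ regular at $\rho=0$. After a rescaling $(t,\rho,F)\mapsto(t/c,c\rho,c^2F)$, we assume that $F'(0)=2$. Define
\[
w:=\tfrac16\left(2-F''\right),\qquad S:=r^2-2w\,.
\]
The function $w$ determines the Weyl tensor, and $|C|^2=12w^2/r^4$. We use the following form of the field equation. In the notation of the reference, $\Omega=r$, $\mathcal{H}=-F$ and $k=1/2$.

\begin{prop}[\cite{PSPP2}, equations (25)--(29)]
The metric \eqref{metric} satisfies ${\rm Ric}=2B$ if and only if
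\begin{equation}\label{PSPP}
w''=rr''-2r'^2,\quad F'(rr'-w')+3Fr'^2=S+3w^2,\quad (Fr')'=wr\,.
\end{equation}
\end{prop}

These equations are equivalent to
\begin{equation}\label{field}
S''=6r'^2\,,\qquad (FS')'=2S+6w^2\,,\qquad (Fr')'=wr\,.
\end{equation}
In particular, \emph{$S$ is a convex function of $\rho$}. We write $w_h:=w(0)=1+\delta$, where $\delta$ is the non-Schwarzschild parameter of \cite{LPPS1}. At the horizon,
\begin{equation}\label{initial}
S(0)=r_h^2-2w_h\,,\qquad S'(0)=S(0)+3w_h^2\,,\qquad r'(0)=\tfrac12w_hr_h\,.
\end{equation}

\begin{prop}\label{local}
For every $r_h>0$ and $w_h\in{\bf R}$ there is a unique local solution of \eqref{field} with these horizon data, and it is analytic in $(\rho,r_h,w_h)$. For $\delta=0$ it is the Schwarzschild metric
\begin{equation}\label{Schw}
w=1-\rho/2\,,\qquad r=r_h/w\,,\qquad F=4w^2(1-w)\,.
\end{equation}
\end{prop}
\noindent{\it Proof.} Given $r$ and $S$, put $w=(r^2-S)/2$ and let $F=\rho\,(2+\mathcal{O}(\rho))$ be the solution of $F''=2-6w$. The last two equations of \eqref{field} become
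\[
r=r_h+\int_0^\rho\frac{d\rho_1}{F(\rho_1)}\int_0^{\rho_1}wr\,,\qquad
S=S(0)+\int_0^\rho\frac{d\rho_1}{F(\rho_1)}\int_0^{\rho_1}\left(2S+6w^2\right).
\]
On a ball for the supremum norm over $|\rho|\leq\varepsilon$, the right hand sides have Lipschitz constant $\mathcal{O}(\varepsilon)$. This holds for continuous functions on a real interval and for holomorphic functions on a disc, locally uniformly in the complexified data. The contraction principle gives existence, uniqueness and analyticity.

The quantity $\mathcal{E}:=F'S'+6Fr'^2-2S-6w^2$ equals $F(6r'^2-S'')$, and differentiation gives $\mathcal{E}'=F'(S''-6r'^2)$. Hence $(F\mathcal{E})'=0$, so $\mathcal{E}=0$ and the first equation of \eqref{field} holds too. Finally, \eqref{Schw} is checked by substitution. {\bf q.e.d.}
\medskip

We continue each solution to the maximal interval of positive $\rho$ on which $F,r>0$, and call this interval the \emph{exterior}. On it we use the variable $\tau:=\int_0^\rho F^{-1/2}\in(0,\tau_\infty)$, and dots denote derivatives with respect to $\tau$. With $N:=r\sqrt F$, the metric is $g=-N^2dt^2+r^2(d\tau^2+g_{{\bf S}^2})$. Set
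\begin{gather*}
p:=\dot r/r\,,\qquad b:=\dot N/N\,,\qquad a:=b-p\,,\\
U:=1-p^2-w\,,\qquad V:=2bp-w\,,\qquad Q:=\dot w+pw\,.
\end{gather*}
Since $(F\phi')'=\ddot\phi+a\dot\phi$ for every function $\phi$, and $F''=2(\dot a+a^2)$, we have
\begin{equation}\label{background}
\dot r=pr\,,\qquad \dot w=Q-pw\,,\qquad \dot p=w-bp\,,\qquad \dot a=1-3w-a^2\,.
\end{equation}
We will often use the identity
\begin{equation}\label{ap}
2ap=w+V-2p^2\,.
\end{equation}

The eigenvalues of $r^2\,{\rm Ric}$ in the time, radial and angular directions are $-U-V$, $V-U$ and $U$. As $U(0)=-\delta$, the solution is Ricci flat only if $\delta=0$. We call the solution a \emph{black hole} if
\[
r\to\infty\quad\text{and}\quad w,\,U,\,V\to0\qquad\text{as }\tau\to\tau_\infty\,.
\]
This is a weak form of asymptotic flatness, since it only asks that the curvature be $o(r^{-2})$. We will see in Section 4 that it implies a much stronger one.

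\begin{remark}\label{beta}
Solutions of ${\rm Ric}=2B$ are scalar flat, so they are critical for $\mathcal{I}$ for every $\beta$. Conversely, for $\beta>0$ the trace of the field equation is $6\beta(r^2FR')'=r^4R$. Then $r^2FRR'$ is nondecreasing and vanishes at the horizon, so $R^2$ is nondecreasing, and $R\to0$ forces $R\equiv0$. This is the argument of \cite{N,LPPS1}. It shows that all our results hold for every $\beta\geq0$.

Nothing is lost by assuming $F'(0)>0$ either. If $F(0)=F'(0)=0$, then \eqref{field} gives $r(0)=0$ (cf. Section 6 of \cite{GJ}).
\end{remark}

The next result is the basis of the paper.

\begin{prop}
We can write $(U,V,Q)=-\delta\,(u,v,q)$, where $u$, $v$ and $q$ are analytic in $(\tau,r_h,\delta)$, including at $\tau=0$ and at $\delta=0$. They satisfy
\begin{gather}
\dot u=pv-q\,,\qquad \dot v=(p-2b)v+2pu-q\,,\qquad \dot q=(p-a)q-Su\,,\label{linear}\\
(r^2+w)\,v=2aq+Su\,.\label{constraint}
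\end{gather}
The functions $p/\tau$, $q/\tau$ and $v/\tau^2$ are analytic as well, and at $\tau=0$
\begin{equation}\label{expansion}
u=1\,,\qquad p/\tau=w_h/2\,,\qquad q/\tau=-S(0)/2\,,\qquad v/\tau^2=r_h^2/8\,.
\end{equation}
\end{prop}
\noindent{\it Proof.} We first check the equations for $(U,V,Q)$. From \eqref{background} we get $\dot U=pV-Q$ and $\dot b=U+V-b^2-bp$. Therefore
\[
\dot V=2p\,(U+V-b^2-bp)+2b\,(w-bp)-Q+pw=(p-2b)V+2pU-Q\,.
\]
The last two equations of \eqref{field} give $\ddot w+a\dot w=-r^2U+2w-3w^2$, and so
\[
\dot Q=\ddot w+p\dot w+w\dot p=(p-a)Q-r^2U+2w(1-w-p^2)=(p-a)Q-SU\,.
\]
The second equation of \eqref{PSPP} reads $r^2(2ap+3p^2-1)=2a\dot w-2w+3w^2$. By \eqref{ap}, this is $r^2(V-U)=2aQ-w(V+2U)$, which is \eqref{constraint}.

Near the horizon, $\rho=\tau^2/2+\cdots$ is an even analytic function of $\tau$, and $N=r_h\tau+\cdots$ is odd. Thus $U,V$ are even and $p,Q$ are odd analytic functions. By \eqref{Schw}, $U$, $V$ and $Q$ vanish when $\delta=0$, so they are divisible by $\delta$. The quotients satisfy the same equations, by continuity also at $\delta=0$. Finally, \eqref{expansion} follows by integrating
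\begin{equation}\label{integrating}
(Np)^{\textstyle\cdot}=Nw\,,\quad
\Big(\frac{Nq}{r^2}\Big)^{\textstyle\cdot}=-\frac{NSu}{r^2}\,,\quad
\Big(\frac{N^2v}{r}\Big)^{\textstyle\cdot}=\frac{N^2}{r}(2pu-q)\,,
\end{equation}
which are restatements of equations in \eqref{background} and \eqref{linear}. {\bf q.e.d.}
\medskip

The functions $(r,w,p,a,Q)$ solve a polynomial autonomous system. Hence, if $\tau_\infty$ is finite, one of them is unbounded as $\tau\to\tau_\infty$.

Where $p>0$ we may use $x:=\log r$ as the independent variable. We put
\[
f:=p^2\,,\quad j:=\frac Qp\,,\quad D:=\frac{S_x}{2}=r^2+w-j\,,\quad \sigma:=\frac{q}{pu}\,,\quad \eta:=\frac vu\,,
\]
the last two where $u\neq0$. Thus $j=\sigma U$ and $V=\eta U$. Equations \eqref{background}--\eqref{constraint} give
\begin{gather}
w_x=j-w\,,\qquad f_x=w-V\,,\qquad u_x=(\eta-\sigma)u\,,\qquad fj_x=-DV\,,\label{xsystem}\\
\eta D=(w-2f)\sigma+S\,,\label{eta}\\
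f\sigma_x=f\sigma(\sigma-\eta)-\eta D=f\sigma(\sigma+2-\eta)-(\sigma-2)w-r^2\,.\label{sigma}
\end{gather}

\begin{remark}\label{convex}
Where $p>0$, the function $D$ has the sign of $S'$. If $\delta\geq0$, then $S'(0)>0$ by \eqref{initial}, and convexity gives $S'>0$ everywhere. If $S(0)<0$, convexity gives $S'>0$ from the first zero of $S$ on.
\end{remark}

\section{Sign Changes of the Ricci Tensor}

In this section we show that $u$, $v$ and $q$ must stay positive along a non-Schwarzschild black hole. We begin with four observations.

\begin{enumerate}
\item[(a)] The functions $u,v,q$ have no common zero, since \eqref{linear} is linear.
\item[(b)] If $w_h>0$ and $u,q\geq0$ on $(0,\tau_1]$, then $p>0$ on $(0,\tau_1]$. For $\delta\geq0$ this follows from $(rNp)^{\textstyle\cdot}=rN(1-U)>0$. For $\delta<0$ we have $(rw)^{\textstyle\cdot}=rQ\geq0$, so $(Np)^{\textstyle\cdot}=Nw>0$.
\item[(c)] At a point where $q=0$ and $uv>0$ we have $S>0$, and so $u\dot q<0$. Indeed, \eqref{constraint} shows that $S$ and $r^2+w$ have the same sign there, and $S+2(r^2+w)=3r^2$.
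\item[(d)] If $w_h>0$ and $S(0)\geq0$, then $q<0$ for small $\tau>0$. This follows from \eqref{integrating}, because $S'(0)>0$.
\end{enumerate}

\begin{prop}\label{escape}
The solution is not a black hole in either of the following cases:
\begin{enumerate}
\item[(i)] $w_h\leq0$.
\item[(ii)] $\delta\neq0$ and, at some point of the exterior where $p>0$, the numbers $u$, $v$, $-q$ are all positive or all negative.
\end{enumerate}
\end{prop}
\noindent{\it Proof.} Suppose that $r'\leq0$, $w\leq0$ and $S'>0$ at some $\rho_1\geq0$. Then $w'(\rho_1)<0$, so $w<0$ just after $\rho_1$. As long as $w<0$, the equation $(Fr')'=wr$ gives $r'<0$, while $S'>0$ by convexity. Thus $2w=r^2-S$ keeps decreasing. It follows that $r$ decreases on the rest of the exterior, and the solution is not a black hole. By \eqref{initial}, this proves (i).

In case (ii), as long as $p\geq0$ and the signs persist, $|u|$ and $N^2|v|/r$ increase, by \eqref{linear} and \eqref{integrating}. By (c), $q$ cannot reach zero either. So the signs persist as long as $p\geq0$. If $p$ stays positive, then $|U|$ increases and does not tend to zero. Otherwise, at the next zero of $p$ we have $w=\dot p\leq0$. There $U=1-w>0$, so $Q<0$ and $\dot S=-2Q>0$. The first paragraph now applies. {\bf q.e.d.}
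\medskip

From now on $w_h>0$. The next two propositions describe how the positivity of $u$, $v$ and $q$ can be lost.

\begin{prop}\label{vu}
Assume that $u,v,q>0$ on $(0,\tau_1)$ and that $v=u$ somewhere in this interval. Then $u$ is increasing from the first such point up to $\tau_1$.
\end{prop}
\noindent{\it Proof.} Initially $v<u$. At the first point of equality, $0\leq\dot v-\dot u=-2au$, so $a\leq0$. Equation \eqref{constraint} gives $3w=2ap\,\sigma\leq0$. Since $(rw)^{\textstyle\cdot}=-\delta rq$, this forces $\delta>0$, and so $U,V<0$ on $(0,\tau_1)$. By \eqref{ap},
\[
-2ap=2-3w-2U-V>-3w\,.
\]
Hence $\sigma<1=\eta$, that is, $\dot u>0$ at this point. Next, \eqref{constraint} allows us to write $\dot q=bq-(r^2+w)v$. Differentiating $\dot u=pv-q$, we find
\begin{equation}\label{uu}
\ddot u=(r^2-2V)\,v+2p^2u\qquad\text{wherever }\dot u=0\,.
\end{equation}
The right hand side is positive, so $\dot u$ cannot return to zero before $\tau_1$. {\bf q.e.d.}

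\begin{prop}\label{vzero}
Assume that $u,v,q>0$ on $(0,\tau_1)$ and that $v(\tau_1)=0<q(\tau_1)$. Then $v<0$ just after $\tau_1$. If $\delta\neq0$, the solution is not a black hole.
\end{prop}
\noindent{\it Proof.} By (b) and (d), $p>0$ on $(0,\tau_1]$ and $S(0)<0$. If $u(\tau_1)=0$, then $\dot u=\dot v=-q<0$ at $\tau_1$ and Proposition \ref{escape}(ii) applies. So assume that $u(\tau_1)>0$.

Let $\xi:=2pu-q$. Then $\xi(\tau_1)=\dot v(\tau_1)\leq0$ and, by \eqref{background} and \eqref{linear},
\[
\dot\xi=(r^2-8p^2)u+2p^2v+(4p-b)\xi\,.
\]
At a zero of $\xi$ with $p>0$, equations \eqref{ap} and \eqref{constraint} give $(r^2-4p^2)u=Dv$. At such a point, therefore,
\begin{equation}\label{xi}
\dot\xi=(r^2-8p^2)u+2p^2v=(D+2p^2)v-4p^2u\,.
\end{equation}

Suppose that $p>0$, $u\geq0$ and $\xi\leq0$ on $[\tau_1,\tau_2]$, and that $\xi(\tau_2)=0$. We allow $\tau_2=\tau_1$. We claim that $\dot\xi(\tau_2)<0$. By \eqref{integrating}, $v\leq0$ on $[\tau_1,\tau_2]$, and by (a), $u$ and $v$ do not both vanish at $\tau_2$. If $D(\tau_2)\geq0$, the claim follows from the second expression in \eqref{xi}.

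If $D(\tau_2)<0$, Remark \ref{convex} shows that $\delta<0$ and that $S<0$ on $[0,\tau_2]$. At $\tau_1$ we then have $2aq=-Su>0$ and $q\geq2pu$. Hence $-S\geq4ap=2w-4p^2$, which means that $2p\geq r$ at $\tau_1$. On $[\tau_1,\tau_2]$ we have $V\leq0$, and so
\[
r\,(p/r)^{\textstyle\cdot}=\tfrac12(w-V)-p^2>\tfrac14r^2-p^2\,.
\]
Thus $2p\geq r$ also at $\tau_2$, and the claim follows from the first expression in \eqref{xi}.

By the claim, $\xi<0$ after $\tau_1$ as long as $p>0$ and $u\geq0$. In that range $v<0$ and $q>2pu\geq0$, and (b) shows that $p$ remains positive as long as $u\geq0$. This proves the first assertion.

Let $\delta\neq0$. If $u$ has a first zero, then $v<0<q$ and $\dot u<0$ there, and Proposition \ref{escape}(ii) applies. If it has none, then $\eta<0$ and $\sigma>2$ on $(\tau_1,\tau_\infty)$. For a black hole $S\to\infty$, so eventually $D>0$, and \eqref{sigma} gives $\sigma_x\geq\sigma^2$. This is impossible for a positive function on an unbounded interval of $x$. {\bf q.e.d.}
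\medskip

We now define three disjoint subsets of the quadrant $\{r_h>0,\ w_h>0\}$:
\begin{align*}
\mathcal{A}&:=\{\text{for some $\tau_1>0$, $\;p,u,v>0$ on $(0,\tau_1]$ and $q(\tau_1)<0$}\}\,,\\
\mathcal{B}&:=\{\text{for some $\tau_1>0$, $\;q>0$ on $(0,\tau_1]$ and $v(\tau_1)<0$}\}\,,\\
\mathcal{C}&:=\{\text{$u,v,q>0$ on the whole exterior}\}\,.
\end{align*}

\begin{theorem}\label{three}
The sets $\mathcal{A}$ and $\mathcal{B}$ are open, and $\mathcal{A}\cup\mathcal{B}\cup\mathcal{C}$ is the whole quadrant. Every point with $w_h\leq r_h^2/2$ lies in $\mathcal{A}$. For the other points of $\mathcal{A}$, we have $S>0$ at the first positive zero of $uvq$. No point of $\mathcal{A}\cup\mathcal{B}$ with $\delta\neq0$ gives a black hole.
\end{theorem}
\noindent{\it Proof.} Openness follows from \eqref{expansion} and the continuous dependence of $u$, $p/\tau$, $q/\tau$ and $v/\tau^2$ on the data, uniformly on $[0,\tau_1]$. Here we use that $S(0)<0$ on $\mathcal{B}$, by (d).

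If $S(0)\geq0$, then (d) shows that the point lies in $\mathcal{A}$, and Proposition \ref{escape}(ii) applies when $\delta\neq0$. If $S(0)<0$, then $u,v,q>0$ for small $\tau$. Suppose that the point is not in $\mathcal{C}$, and let $\tau_1$ be the first positive zero of $uvq$. By (b), $p>0$ on $(0,\tau_1]$.

Assume that $v(\tau_1)>0$. Proposition \ref{vu} excludes $u(\tau_1)=0$, so $q(\tau_1)=0$. By (c), $S>0$ and $\dot q<0$ there. The point lies in $\mathcal{A}$, and Proposition \ref{escape}(ii) applies again.

Assume that $v(\tau_1)=0$. Then $2pu-q=\dot v\leq0$ at $\tau_1$, so $q(\tau_1)>0$ by (a). By Proposition \ref{vzero}, the point lies in $\mathcal{B}$ and does not give a black hole if $\delta\neq0$. {\bf q.e.d.}

\section{Asymptotic Flatness}

We now prove the converse, namely that positivity forces the metric to approach a Schwarzschild metric exponentially fast. By (b), $p>0$ on the whole exterior when the data lie in $\mathcal{C}$.

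\begin{theorem}\label{flat}
Let $(r_h,w_h)\in\mathcal{C}$. Then $r$ increases from $r_h$ to infinity and, after a constant rescaling of $t$,
\[
g=-h\,dt^2+f^{-1}dr^2+r^2g_{{\bf S}^2}\,,
\]
with $h,f>0$ for $r>r_h$. There is a constant $M\in{\bf R}$, the mass, such that
\[
h=1-\frac{2M}{r}+\mathcal{O}(e^{-\theta r})\,,\quad f=1-\frac{2M}{r}+\mathcal{O}(e^{-\theta r})\,,\quad u,v,q=\mathcal{O}(e^{-\theta r})
\]
for every $\theta\in(0,1)$, with the same bounds for the derivatives of the remainders. Moreover, $q/(ru)\to1$ at infinity, and $v<u$ everywhere.
\end{theorem}
\noindent{\it Proof.} Fix $\tau_1\in(0,\tau_\infty)$. Below, $c$ and $K$ denote positive constants. We first show that
\begin{equation}\label{rough}
r\to\infty\qquad\text{and}\qquad |a|+p+|w|\leq K(1+|x|)\quad\text{on }[\tau_1,\tau_\infty)\,.
\end{equation}

Suppose that $\delta\leq0$, so that $U,V,Q\geq0$. Then $rw$ is nondecreasing, so $w>0$, and $p^2+w+U=1$ bounds $p$, $w$ and $U$. Since $2bp=w+V>0$, we have $a>-p>-1$. The inequality $\dot a\leq1-a^2$ bounds $a$ from above. The equations for $r$ and $Q$ now exclude blow up, so $\tau_\infty=\infty$. If $r$ were bounded, we would have $w\geq c$ and $\dot p\geq c-Kp$. Then $\liminf p>0$, which contradicts the boundedness of $r$. This proves \eqref{rough}.

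Suppose that $\delta>0$, so that $U,V,Q<0$. We claim that $4w+r^2>0$. At a first zero of this function, $w<0$ and $f=1-w+|U|>|U|$. Hence $-2ap>2|U|$, by \eqref{ap}. The left hand side of \eqref{constraint} is positive, so $-2ap\,\sigma<S=3r^2/2$. Therefore $|j|=\sigma|U|<3r^2/4$, and
\[
(4w+r^2)_x=4j+3r^2>0\,,
\]
which is a contradiction. The claim gives $D>3r^2/4$.

By \eqref{xsystem}, the negative function $j$ is increasing. So $j$ is bounded, $j_x/D$ is integrable, and $w_x=j-w$ shows that $w$ is bounded. Gronwall's inequality applied to $f_x=w+fj_x/D$ gives $f\leq K(1+|x|)$. Also,
\begin{equation}\label{MS}
\big(r(1-f)\big)_x=r\,(U+V)\,,
\end{equation}
and the right hand side is negative, so $f>1-r_h/r\geq c$. Now $U=1-f-w$, the identity $DV=(w-2f)j+SU$ and \eqref{ap} show in turn that $U$, $V$ and $a$ are $\mathcal{O}(1+|x|)$. If $r$ were bounded, then $w,p,a,Q$ would be bounded and $\tau_\infty=\infty$. This contradicts $\dot r=pr\geq cr$. Thus \eqref{rough} holds in both cases.

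Let $s$ be the proper distance, $ds=r\,d\tau$, and let $y:=q/r$. Since $dx/ds=p/r\to0$, we have $s\to\infty$ and $x=o(s)$. By \eqref{linear} and \eqref{constraint},
\[
\frac{du}{ds}=-y+\frac pr\cdot\frac{2ary+Su}{r^2+w}\,,\qquad
\frac{dy}{ds}=-\frac{S}{r^2}\,u-\frac ar\,y\,.
\]
By \eqref{rough}, the coefficients converge to those of $du/ds=-y$, $dy/ds=-u$. As $u$ and $y$ are positive, $\frac{d}{ds}\log(u+y)\to-1$. Hence $u,v,q=\mathcal{O}(e^{-\theta s})$ for every $\theta<1$. The quotient $z:=y/u$ satisfies
\[
\frac{dz}{ds}=z^2-1+o(1)\,(1+z^2)\,.
\]
It neither vanishes nor blows up, so $z\to1$.

Since $d(rw)/ds=Q$, the function $rw$ converges exponentially fast to a limit $2M$. Then $f=1-w-U\to1$, so $dr/ds=p\to1$ and $r/s\to1$. This gives the stated estimates for $f,u,v,q$. The estimate for $h$, which is a constant multiple of $N^2$, follows from $(\log(p/N))_x=-V/f$. The derivatives are estimated by differentiating the equations. Finally, $u\to0$, so Proposition \ref{vu} gives $v<u$. {\bf q.e.d.}
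\medskip

Together with Proposition \ref{escape}(i) and Theorem \ref{three}, this gives a complete characterization.

\begin{cor}\label{char}
A solution with $\delta\neq0$ is a black hole if and only if $(r_h,w_h)\in\mathcal{C}$. In particular, the Ricci tensor of a non-Schwarzschild black hole vanishes nowhere on the exterior.
\end{cor}

\section{Existence of the Non-Schwarzschild Branch}

Theorem \ref{three} provides a region contained in $\mathcal{A}$. In order to shoot, we also need one contained in $\mathcal{B}$.

\begin{prop}\label{top}
Every point with $w_h\geq\max\{1,5r_h^2\}$ lies in $\mathcal{B}$.
\end{prop}
\noindent{\it Proof.} Suppose not. We have $S(0)<0$, so by Theorems \ref{three} and \ref{flat} the function $S$ has a first zero $\tau_0$, and $p,u,v,q>0$ on $(0,\tau_0]$. We work on this interval, where $U,V\leq0$ and $w\geq r^2/2$. Equation \eqref{constraint} gives $a>0$, and then \eqref{ap} gives $w>2f$. The functions $\hat w:=w/r^2$ and $\hat f:=f/r^2$ satisfy
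\[
\hat f_x\geq\hat w-2\hat f>0\,,\qquad \hat w_x=-3\hat w-\sigma|U|/r^2<0\,.
\]
Thus $\hat w$ decreases from a value at least $5$ to $1/2$, and $\hat f\leq\hat f(\tau_0)<1/4$.

By \eqref{expansion}, $\sigma(0)=2-r_h^2/w_h<2$. At a point where $\sigma=3$ and $\hat w\geq3$, equation \eqref{sigma} gives
\[
\hat f\sigma_x=3\hat f\,(5-\eta)-\hat w-1<\tfrac{15}{4}-4<0\,.
\]
Hence $\sigma<3$ as long as $\hat w\geq3$. Since $|U|/r^2<\hat w+\hat f$, in that range
\[
(8\hat f+\hat w)_x>8\left(\hat w-\tfrac12\right)-3\hat w-3\left(\hat w+\tfrac14\right)=2\hat w-\tfrac{19}{4}>0\,.
\]
At the point where $\hat w=3$ we obtain $8\hat f+3>5$. This contradicts $\hat f<1/4$. {\bf q.e.d.}
\medskip

We next locate the Schwarzschild line $w_h=1$ with respect to the three sets.

\begin{prop}\label{critical}
There is a number $r_*\in(1/\sqrt5,\sqrt2)$ such that $(r_h,1)$ lies in $\mathcal{B}$ for $r_h<r_*$, in $\mathcal{C}$ for $r_h=r_*$, and in $\mathcal{A}$ for $r_h>r_*$.
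\end{prop}
\noindent{\it Proof.} The point $(r_h,1)$ lies in $\mathcal{B}$ for $r_h\leq1/\sqrt5$ and in $\mathcal{A}$ for $r_h\geq\sqrt2$. These sets are open and disjoint, so it suffices to show that the line contains at most one point of $\mathcal{C}$.

By \eqref{Schw}, the functions $w$, $p$, $a$ and $r/r_h$ of $\tau$ do not depend on $r_h$ along this line. By \eqref{linear} and \eqref{constraint}, the quotient $\zeta:=q/u$ satisfies
\begin{equation}\label{riccati}
\dot\zeta=\zeta^2-a\zeta+2w-r^2+p\zeta\,\frac{3w-2a\zeta}{r^2+w}\,.
\end{equation}
The last fraction equals $1-\eta$, which is positive for points of $\mathcal{C}$.

Suppose that two radii $r_1<r_2$ give points of $\mathcal{C}$, with quotients $\zeta_1$ and $\zeta_2$. By \eqref{expansion}, $\zeta_2<\zeta_1$ for small $\tau$. At a first point of equality, \eqref{riccati} would give $\dot\zeta_2<\dot\zeta_1$, which is impossible. So $\zeta_2<\zeta_1$ everywhere. However, Theorem \ref{flat} gives $\zeta_2/\zeta_1\to r_2/r_1>1$. {\bf q.e.d.}

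\begin{remark}
At $(r_*,1)$, the derivative of the Ricci tensor with respect to $\delta$ is regular at the horizon and decays exponentially. By the linearized field equation (\cite{LPPS2}), it is a transverse traceless eigentensor of the Lichnerowicz operator with eigenvalue $-1$. This is the mode of \cite{GPY}, which also marks the threshold of the Gregory-Laflamme instability (\cite{GL}). Numerically $r_*\approx0.876$. We do not use this value.
\end{remark}

We can now prove the main result.

\begin{theorem}\label{existence}
For every $r_h>0$ with $r_h\neq r_*$, Einstein-Weyl gravity has a static spherically symmetric black hole with horizon radius $r_h$ which is not Ricci flat. It is analytic across the horizon and asymptotically flat in the sense of Theorem \ref{flat}. It can be chosen with $-1<\delta<0$ if $r_h<r_*$, and with $\delta>0$ if $r_h>r_*$. Every non-Schwarzschild black hole satisfies
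\begin{equation}\label{window}
\tfrac12r_h^2<1+\delta<\max\{1,5r_h^2\}\,.
\end{equation}
Moreover, the connected component $\Gamma$ of $\mathcal{C}$ containing $(r_*,1)$ has points with every value of $r_h>0$, and all its other points are non-Schwarzschild black holes.
\end{theorem}
\noindent{\it Proof.} By Theorem \ref{three} and Proposition \ref{top}, \eqref{window} holds on $\mathcal{C}$. Since $\mathcal{A}$ and $\mathcal{B}$ are open and disjoint, every path from one to the other meets $\mathcal{C}$.

If $r_h<r_*$, the vertical segment from $(r_h,r_h^2/2)\in\mathcal{A}$ to $(r_h,1)\in\mathcal{B}$ contains a point of $\mathcal{C}$, and $-1<\delta<0$ there. If $r_h>r_*$, the segment from $(r_h,1)\in\mathcal{A}$ to $(r_h,5r_h^2)\in\mathcal{B}$ contains a point of $\mathcal{C}$, and $\delta>0$ there. Proposition \ref{local}, Theorem \ref{flat} and Corollary \ref{char} now give all the assertions except the last.

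For $n\geq3$, consider the rectangle $[1/n,n]\times[1/(2n^2),5n^2]$. Its bottom side lies in $\mathcal{A}$ and its top side in $\mathcal{B}$. Its intersection with $\mathcal{C}$ is therefore a compact set which meets every path from the bottom to the top. By a standard fact of plane topology, this set contains a continuum joining the two vertical sides. (In any grid, the closed cells meeting the set contain a chain joining those sides, and one takes a Hausdorff limit as the mesh tends to zero.) By \eqref{window}, $w_h<1$ at the left end of the continuum and $w_h>1$ at its right end. By Proposition \ref{critical}, the only point of $\mathcal{C}$ with $w_h=1$ is $(r_*,1)$. So the continuum lies in $\Gamma$, and we let $n\to\infty$. {\bf q.e.d.}

\section{Applications to the Mass}

To estimate the mass we introduce the functions
\[
m_-:=r(1-p^2)+\frac{wU+2pQ}{r}\,,\qquad m_+:=m_-+\frac{U^2}{2r}\,.
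\]
For data in $\mathcal{C}$, both tend to $2M$ at infinity, by Theorem \ref{flat}. They are constant if $\delta=0$.

\begin{prop}\label{monotone}
For a non-Schwarzschild black hole, $m_-<2M$ everywhere. If $\delta>0$, then $2M<m_+$ everywhere. If $\delta<0$, then $2M<m_+$ at the points where $r\geq1$ and $S\geq0$.
\end{prop}
\noindent{\it Proof.} Put $T:=wU+2pQ$. Using $\dot Q=bQ-(r^2+w)V$, and then \eqref{ap} and \eqref{constraint}, we compute
\begin{align*}
\dot T-pT&=QU+(w-2p^2)Q-p\left(2wU+wV+2r^2V\right)\\
&=Q(U-V)-pr^2(U+V)\,.
\end{align*}
Combining this with \eqref{MS}, we obtain
\[
\dot m_-=\frac{pU^2}{r}\,\sigma(1-\eta)\,,\qquad
\dot m_+=\frac{pU^2}{r}\left(\eta(1-\sigma)-\frac12\right).
\]
Since $\sigma>0$ and $0<\eta<1$, the function $m_-$ is strictly increasing.

By Remark \ref{convex}, the region where we claim $2M<m_+$ is an interval reaching to infinity on which $D>0$. It suffices to show that $\eta(1-\sigma)<1/2$ there. If this fails at some point, then $\sigma<1/2<\eta$ at that point. By Theorem \ref{flat}, $\sigma\to\infty$, so there is a first later point where $\sigma=\eta$. In between, $\dot u>0$, and $\sigma$ decreases by \eqref{sigma}. At the later point we thus have $\eta<1/2$, $\dot u=0$ and $\ddot u\leq0$. But $2V<r^2$ there. Indeed, $V<0$ if $\delta>0$, and $2V=2\eta U<1\leq r^2$ if $\delta<0$. This contradicts \eqref{uu}. {\bf q.e.d.}
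\medskip

Evaluating $m_\pm$ at the horizon gives the following bounds.

\begin{cor}\label{bounds}
Every non-Schwarzschild black hole satisfies
\[
2M>r_h-\frac{\delta(1+\delta)}{r_h}\,.
\]
If $\delta>0$, it also satisfies
\begin{equation}\label{upper}
2M<r_h-\frac{\delta(2+\delta)}{2r_h}<r_h+\frac{1}{2r_h}-\frac{r_h^3}{8}\,.
\end{equation}
In particular, the Penrose inequality $2M\geq r_h$ holds if $\delta<0$ and fails if $\delta>0$.
\end{cor}

The last inequality in \eqref{upper} comes from $1+\delta>r_h^2/2$.

\begin{remark}
For the solution certified in \cite{GJ}, with $r_h=1$ and $\delta=0.3633\ldots$, these bounds give $0.504<2M<0.571$. The computation there gives $2M\approx0.551$.
\end{remark}

We next prove the no-hair theorem.

\begin{theorem}\label{nohair}
A static spherically symmetric black hole of Einstein-Weyl gravity with mass $M\geq1$, that is, $M\geq\sqrt{2\alpha}$ in arbitrary units, is a Schwarzschild black hole.
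\end{theorem}
\noindent{\it Proof.} We show that $2M<2$ whenever $\delta\neq0$. Let $\delta>0$. If $r_h\leq2$, then $2M<r_h\leq2$. If $r_h\geq2$, the right hand side of \eqref{upper} is at most $5/4$.

Let $\delta<0$, and consider the first point at which both $r\geq1$ and $S\geq0$. It lies in the exterior because $S(0)<0$, and either $S=0$ or $r=1$ there. At this point $w>0$, $0<U<1-w$ and
\[
2M<m_+=r(w+U)+\frac1r\left(wU+\frac{U^2}{2}+2fj\right).
\]
Since $D>0$, we have $j<r^2+w$. Multiplying \eqref{eta} by $U$ gives $2fj<wj+SU$. Hence
\begin{equation}\label{two}
2fj<2(1-w-U)(r^2+w)\,,\qquad 2fj<w(r^2+w)+SU\,.
\end{equation}

If $S=0$, then $w=r^2/2$. As $U<1\leq r^2$, the first inequality in \eqref{two} gives
\[
m_+<3r-r^3-\frac32\,rU+\frac{U^2}{2r}<3r-r^3\leq2\,.
\]
If $r=1$, then $w\leq1/2$. The average of the two inequalities in \eqref{two} gives
\[
m_+<1+\frac{3w}{2}-\frac{w^2}{2}+\left(\frac12-w\right)U+\frac{U^2}{2}<2-w+w^2<2\,,
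\]
where the second step uses $U<1-w$. {\bf q.e.d.}
\medskip

Finally, we show that the massless and negative mass black holes observed in \cite{LPPS1} exist.

\begin{cor}\label{masses}
Every non-Schwarzschild black hole with $r_h\geq3$ has negative mass. For every real number $M<r_*/2$, the branch $\Gamma$ contains a non-Schwarzschild black hole of mass $M$.
\end{cor}
\noindent{\it Proof.} If $r_h\geq3$, then $\delta>0$ by \eqref{window}. The right hand side of \eqref{upper} is then negative, and it tends to $-\infty$ as $r_h\to\infty$.

We check that $M$ is continuous on $\mathcal{C}$. If $\delta<0$, then $w<1$, so $r>2$ implies $S>0$. By Proposition \ref{monotone}, for every point of $\mathcal{C}$ we therefore have
\[
m_-(\tau)\leq2M\leq m_+(\tau)\qquad\text{whenever }r(\tau)>2\,.
\]
For fixed $\tau$ both bounds depend continuously on the horizon data. For fixed data their difference tends to zero as $\tau\to\tau_\infty$. This proves continuity.

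The image of the connected set $\Gamma$ under $M$ is thus an interval. It contains $r_*/2$, the mass at $(r_*,1)$, and it is unbounded below by Theorem \ref{existence}. {\bf q.e.d.}

\begin{remark}
The computations in \cite{LPPS1,BS} suggest that $\mathcal{C}$ is a single graph over the $r_h$ axis, and that the optimal constant in Theorem \ref{nohair} is about $0.62$. Our results do not decide either point. In particular, they do not exclude a non-Schwarzschild black hole with $r_h=r_*$.
\end{remark}

\end{document}
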